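\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The Constraint Map Vortex: Minimality for $2\le p<n$\\
and Uniqueness among Stationary Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the energy $\int_B|Du|^p$ among maps from the unit ball
$B\subset\R^n$ to $\R^n$ with $u=x$ on $\partial B$ and $|u|\ge a$, where
$0<a<1$. For $p=2$ the radial vortex is known to be the unique minimizer.
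We prove this for every real $p\in[2,n)$, and for every $p\in(1,2)$ in the
plane. For integer $p$, including $p=2$, we show that the vortex is even the
only stationary map that is regular near the boundary. A key step is that
$x/|x|$ minimizes the integral of every convex nondecreasing function of
$|D\omega|^2$ among sphere-valued maps $\omega$ with the same trace.
\end{abstract}

\section{Introduction}

A constraint map is a critical point of an energy such as
\[
 E(u)=\int_B|Du|^p\dd x
\]
among maps that avoid an obstacle. Topology can force such a map to be
discontinuous, and contact with the obstacle creates a free boundary; see
\cite{FGKSsing,FGKSreview}. The simplest problem with both features is posed
on the unit ball $B\subset\R^n$, in the class
\[
 \cA_a=\{u\in W^{1,p}(B;\R^n):\ u=x\text{ on }\partial B,\
 |u|\ge a\text{ a.e.}\},\qquad 0<a<1.
\]
This class is empty for $p\ge n$. For $1<p<n$ it contains the \emph{vortex}
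$u_a(x)=w(|x|)\,x/|x|$ of Section~\ref{sec:prelim}, which has modulus $a$ on
a ball $B_R$ and is $p$-harmonic outside it.

Let $p=2$. Figalli, Guerra, Kim and Shahgholian used Hardy's inequality to
show that $u_a$ is the unique minimizer when $n\ge7$
\cite[Proposition~3.1]{FGKSreview}. Deng, Li, Liu and Ma \cite{DLLM} settled
$3\le n\le6$. Their proof finds a singular point of large density, and it
depends on regularity theorems for harmonic maps into spheres that are
special to $p=2$ and to low dimensions. Our first result removes the
restriction to $p=2$.

\begin{theorem}\label{thm:main}
Let $0<a<1$. Suppose that $n\ge3$ and $2\le p<n$, or that $n=2$ and $1<p<2$.
Then $u_a$ is the unique minimizer of $E$ over $\cA_a$.
\end{theorem}

Our second result removes the assumption of minimality. We call $u\in\cA_a$
\emph{stationary} if it satisfies, in $\mathcal D'(B)$, the Euler equation
and the equation of domain variations:
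\begin{gather}
 -\dv(|Du|^{p-2}Du)=a^{-2}|Du|^p\,u\,\mathbf 1_{\{|u|=a\}},\label{eq:EL}\\
 \dv\bigl(|Du|^pI-p|Du|^{p-2}Du^{\mathsf T}Du\bigr)=0.\label{eq:stress}
\end{gather}

\begin{theorem}\label{thm:stationary}
Let $n\ge3$, $p\in\{2,\dots,n-1\}$ and $0<a<1$. If $u\in\cA_a$ is stationary
and is $C^1$ in a neighborhood of $\partial B$ in $\overline B$, then $u=u_a$.
\end{theorem}

For $p=2$, continuity in such a neighborhood suffices, because $u$ is then
harmonic near $\partial B$. Minimizers satisfy these hypotheses
\cite[Section~2]{DLLM}, so Theorem~\ref{thm:stationary} strengthens the
earlier results already for the Dirichlet energy. In the limiting
sphere-valued problem neither \eqref{eq:stress} nor boundary regularity can
be omitted: Poon \cite{Poon} constructed harmonic maps $B^3\to\Sph^2$ with
identity trace whose only singularity is any prescribed point of
$\overline{B^3}$.

Both theorems have Ginzburg--Landau counterparts for $p=2$. The radial
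solution is the minimizer by \cite{CLWY} in the disk and by \cite{IN} in
every dimension. In the disk, Deng, Li, Liu and Ma have shown that it is the
only solution; see the account in \cite{CLWY2}.

The minimality of the hedgehog $h(x)=x/|x|$ among sphere-valued maps was
proved for $p=2$ in \cite{JK,BCL,Lin}, for integer $p$ in \cite{CG,AL}, for
$n-1<p<n$ in \cite{HLW}, and recently for all $1<p<n$ by S.~Li \cite{Li}.
Our argument needs integrands that are not powers, and we prove the
following.

\begin{theorem}\label{thm:convex}
Let $k=2$ if $n\ge3$ and $k=1$ if $n=2$. If
$\omega\in W^{1,k}(B;\Sph^{n-1})$ has trace $x$ and
$\psi:[0,\infty)\to\R$ is convex and nondecreasing, then
\[
 \int_B\psi(|D\omega|^k)\dd x\ge\int_B\psi(|Dh|^k)\dd x .
\]
\end{theorem}

We do not settle Theorem~\ref{thm:main} for $1<p<2$ and $n\ge3$; our proof
reduces that case to Theorem~\ref{thm:convex} with $k=1$. We also leave
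Theorem~\ref{thm:stationary} open for noninteger $p$.

The proofs use no regularity theory for minimizers. They have three parts.

\paragraph{The sphere-valued inequality.}
For $n\ge4$ we show that a sphere-valued map with mean zero on the boundary
of a ball has at least the Dirichlet energy of the hedgehog in that ball.
For $n\ge7$ this is Hardy's inequality. For $n=4,5,6$ we foliate the ball by
spheres whose centers move so as to push the mean back to zero. Brouwer's
theorem, used as in \cite{Weinberger}, provides such a ball of every radius,
and Theorem~\ref{thm:convex} follows. It matters that the center may depend
on the radius: a fixed center leads to weighted inequalities that can fail
\cite{Bourgoin}. For $n=2,3$ we use the ball construction of Jerrard and
Sandier \cite{Jerrard,Sandier}, as in \cite{Li}.

\paragraph{Calibration of the modulus.}
We bound $|Du|^p$ from below by a null Lagrangian plus a convex function of
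$|D(u/|u|)|^k$. The null Lagrangian is that of Lin and Avellaneda--Lin
\cite{Lin,AL}, with a coefficient depending on $|u|$ in the manner of the
free Lagrangians of \cite{IO}. For $p=2$ the convex term vanishes, which
gives a short new proof of the known case.

\paragraph{Rigidity.}
The equality case of the calibration gives uniqueness of the minimizer. For
a stationary map, a second calibration bounds the boundary flux from below.
The Pohozaev identity, which is also paired with the flux in
\cite[Section~4]{DLLM}, then gives $E(u)\le E(u_a)$.

\medskip
Section~\ref{sec:prelim} contains the radial profile and the null
Lagrangian. Sections~\ref{sec:sphere}, \ref{sec:min} and \ref{sec:rigid}
carry out the three parts in turn.

\section{Preliminaries}\label{sec:prelim}

We write $m=n-1$ and $\sigma=|\Sph^{m}|=n|B|$. For a map $u$ with $|u|\ge a$
put
\[
 \rho=|u|,\qquad \omega=\frac u{|u|},\qquad s=|D\rho|,\qquad
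 t=\frac{|D\omega|}{\sqrt m},
\]
so that $|Du|^2=s^2+m\rho^2t^2$. For the hedgehog, $t=1/|x|$. If $u\in\cA_a$,
replacing $\rho$ by $\min\{\rho,1\}$ strictly lowers the energy unless
$\rho\le1$ a.e.

Let $q(\tau)$, $\tau\ge0$, solve
\begin{equation}\label{eq:q}
 \dot q=(1-q)\,\frac{(m+(p-1)q)(m+q^2)}{m+(p-1)q^2},\qquad q(0)=0.
\end{equation}
Then $q$ increases strictly to $1$, and $\dot q\ge m(1-q)$. Define
\[
 w(r)=a\quad(0<r\le R),\qquad
 w(r)=a\exp\int_0^{\log(r/R)}q(\tau)\dd\tau\quad(r\ge R),
\]
where $R\in(0,1)$ is determined by $w(1)=1$, and set $u_a=w(|x|)h$. For $p=2$
this is the map studied in \cite{DLLM}. From now on we regard $q=rw'/w$ as a
function of $r\in(0,\infty)$, and we put $S=(w/r)\sqrt{m+q^2}$, so that
$|Du_a|=S(|x|)$. Since
\begin{equation}\label{eq:momentum}
 r^mS^{p-2}w'=r^{n-p}w^{p-1}q\,(m+q^2)^{p/2-1},
\end{equation}
equation \eqref{eq:q} is the radial $p$-Laplace system
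\begin{equation}\label{eq:ode}
 (r^mS^{p-2}w')'=m\,r^{m-2}S^{p-2}w\qquad(r>R).
\end{equation}
It also gives $-rS'/S=m(1-q)^2/(m+(p-1)q^2)$, which holds for $r\le R$ too.
Thus $S$ is $C^1$ and decreasing. As $1-q\le(R/r)^m$ for $r\ge R$,
\begin{equation}\label{eq:S}
 0\le-r(S^p)'\le p\,S(R)^p(R/r)^{2m}\qquad(r\ge R).
\end{equation}

Let $\tr_kA$ be the sum of the principal $k\times k$ minors of a matrix $A$.
It does not depend on the basis. Minors are null Lagrangians, so
\begin{equation}\label{eq:null}
 \int_B\tr_kDV\dd x=\binom nk c^k|B|
 \qquad\text{if }V\in W^{1,k}(B;\R^n)\text{ has trace }cx.
\end{equation}

\begin{lemma}\label{lem:null}
Let $1\le k\le m$ be an integer. Let $u\in W^{1,k}(B;\R^n)$ have trace $x$
and satisfy $a\le\rho\le1$. For every nonnegative $G\in C^1([a,1])$,
\[
 \int_B\bigl((n-k)G(\rho)t^k+|G'(\rho)|\,s\,t^{k-1}\bigr)\dd x\ge\sigma G(1).
\]
If $G>0$ and equality holds, then $(D\omega)\omega=0$ and
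$\tr_kD\omega=\binom mkt^k$ a.e.
\end{lemma}

\begin{proof}
Adding a small constant, we may assume $G>0$. Let $g=G^{1/k}$ and
$V=g(\rho)\omega$. At a given point choose an orthonormal basis with
$e_n=\omega$. The rows of $DV$ are $gD\omega_1,\dots,gD\omega_m$ and
$g'D\rho$, and $\sum_{i\le m}|D\omega_i|^2=mt^2$. By Hadamard's inequality,
each principal minor is at most the product of the lengths of the
corresponding rows. Maclaurin's inequality then gives
\begin{align*}
 \tr_kDV&\le\binom mkg^kt^k+\binom m{k-1}g^{k-1}|g'|\,s\,t^{k-1}\\
 &=\frac1k\binom m{k-1}\bigl((n-k)Gt^k+|G'|\,s\,t^{k-1}\bigr).
\end{align*}
Integrate, and use \eqref{eq:null} and $\binom nk=\frac nk\binom m{k-1}$.

In case of equality, $|D\omega_i|=t$ for all $i\le m$, and every principal
$k\times k$ minor of $D\omega$ with indices in $\{1,\dots,m\}$ equals $t^k$.
If $t>0$, this forces the last column of $D\omega$ to vanish. If $t=0$, both
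conclusions are trivial.
\end{proof}

\section{The sharp sphere-valued inequality}\label{sec:sphere}

\subsection{Two estimates on the sphere}

Let $\av{\cdot}$ denote the average over $\theta\in\Sph^m$, and let
$\|f\|^2=\av{|f|^2}$. Expand $\varphi\in W^{1,2}(\Sph^m;\Sph^m)$ in spherical
harmonics $\varphi_l$, with eigenvalues $\lambda_l=l(l+m-1)$, and write
\[
 \varphi=b+M\theta+\zeta,\qquad b=\av\varphi,\qquad
 M=n\av{\varphi\otimes\theta},\qquad \zeta=\sum_{l\ge2}\varphi_l .
\]
Put
\[
 d_l=\lambda_l-m=(l-1)(l+m),\qquad Q=\sum_{l\ge2}d_l\|\varphi_l\|^2 .
\]
Note that $d_2=n+1$ and $d_3=2(n+2)$.

\begin{lemma}\label{lem:weighted}
For every $v\in\R^n$ with $|v|\le1$,
\[
 \av{(1+v\cdot\theta)|\nabla\varphi|^2}\ge m-m|b|^2-2\,b\cdot Mv+(1-|v|)Q .
\]
\end{lemma}

\begin{proof}
From $2\nabla f\cdot\nabla g=\Delta(fg)-f\Delta g-g\Delta f$ we get
\[
 \av{(v\cdot\theta)\nabla\varphi_l:\nabla\varphi_j}
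 =\tfrac12(\lambda_l+\lambda_j-m)\av{(v\cdot\theta)\varphi_l\cdot\varphi_j},
\]
and the last average vanishes unless $j=l\pm1$. Since $|\varphi|=1$, we have
$m=\av{(m+n\,v\cdot\theta)|\varphi|^2}$. Therefore
\[
 \av{(1+v\cdot\theta)|\nabla\varphi|^2}-m
 =\sum_{l\ge0}d_l\|\varphi_l\|^2
 +2\sum_{l\ge0}c_l\av{(v\cdot\theta)\varphi_l\cdot\varphi_{l+1}},
\]
where $c_l=\frac12(\lambda_l+\lambda_{l+1}-m)-n=(l-1)(l+n)$. The terms with
$l=0$ equal $-m|b|^2-2b\cdot Mv$, and those with $l=1$ vanish.

For $l\ge2$ we have $c_l^2\le d_ld_{l+1}$, because $(l-1)(l+n)\le l(l+m)$.
Let $g_l=\pm\sqrt{d_l}\,\varphi_l$, with signs chosen successively so that
$\av{(v\cdot\theta)g_l\cdot g_{l+1}}\ge0$. The remaining cross terms are
bounded in absolute value by
\[
 2\sum_{l\ge2}\av{(v\cdot\theta)g_l\cdot g_{l+1}}
 =\Bigl\langle(v\cdot\theta)\Bigl|\sum_{l\ge2}g_l\Bigr|^2\Bigr\rangle
 \le|v|Q.\qedhere
\]
\end{proof}

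The next lemma says that a nearly singular $M$ costs energy. It uses that
$M$ is a square matrix, that is, that the target is $\Sph^{n-1}$. Set
\[
 \kappa=\frac3{4(n-2)}.
\]

\begin{lemma}\label{lem:gap}
Let $n\in\{4,5,6\}$ and $\beta=|b|$. If $|M^{\mathsf T}e|^2\le1/15$ for some
unit vector $e$, then $Q\ge\kappa^2(1-3\beta^2)$.
\end{lemma}

\begin{proof}
Since $M$ and $M^{\mathsf T}$ have the same singular values, we may rotate
the domain so that $|Me_1|^2\le1/15$. The function
$P=\frac{n+2}2(n\theta_1^2-1)$ is a spherical harmonic of degree two, and
\[
 \av{P|b+M\theta|^2}=|Me_1|^2-\|M\theta\|^2,\qquad
 \|M\theta\|^2=1-\beta^2-\|\zeta\|^2 .
\]
Hence $\av{P|\varphi|^2}=\av P=0$ reads
\begin{equation}\label{eq:moment}
 1-\beta^2-|Me_1|^2=2\av{P(b+M\theta)\cdot\zeta}+\av{(P+1)|\zeta|^2}.
\end{equation}
As $P+1\le n(n+1)/2$, the last term is at most $nQ/2$.

Next, $\|P\|^2=m(n+2)/2$. Each $P\theta_j$ has components of degrees one and
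three only. The components of degree three are mutually orthogonal, and
their squared norms are
\[
 \frac{3mn^2}{2(n+4)}\|\theta_1\|^2\quad(j=1),\qquad
 \frac{(n+1)n^2}{2(n+4)}\|\theta_j\|^2\quad(j\ge2).
\]
(The two coefficients are the variances of $P$ for the probability densities
$n\theta_j^2$.) Since $n+1\le3m$, Cauchy--Schwarz gives
\[
 \av{P(b+M\theta)\cdot\zeta}^2\le\bigl(A_2\beta^2+A_3(1-\beta^2)\bigr)Q,
\]
where
\[
 A_2=\frac{m(n+2)}{2(n+1)},\qquad A_3=\frac{3mn^2}{4(n+2)(n+4)}.
\]
For $n=4,5,6$ the triple $(\kappa^2,A_2,A_3)$ equals
\[
 (\tfrac9{64},\tfrac95,\tfrac34),\qquad
 (\tfrac1{16},\tfrac73,\tfrac{25}{21}),\qquad
 (\tfrac9{256},\tfrac{20}7,\tfrac{27}{16}).
\]
In each case
$\kappa^2(A_2\beta^2+A_3(1-\beta^2))\le\frac{27}{256}(1+\frac75\beta^2)$ and
$n\kappa^2/2\le\frac9{32}$.

Suppose that $Q<\kappa^2(1-3\beta^2)$. Then the right side of
\eqref{eq:moment} is at most
\begin{align*}
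 \tfrac{\sqrt{27}}8\sqrt{(1+\tfrac75\beta^2)(1-3\beta^2)}
 +\tfrac9{32}(1-3\beta^2)
 &\le\tfrac{13}{20}(1-\tfrac45\beta^2)+\tfrac9{32}(1-3\beta^2)\\
 &\le\tfrac{149}{160}-\beta^2 .
\end{align*}
Thus $|Me_1|^2\ge\frac{11}{160}>\frac1{15}$, a contradiction.
\end{proof}

\subsection{Moving spheres and the sharp energy bound}

\begin{proposition}\label{prop:balanced}
Let $n\ge4$ and $\omega\in W^{1,2}_{\rm loc}(\R^n;\Sph^{m})$. If $\omega$ has
mean zero on $\partial B_r(x_0)$, then
\[
 \int_{B_r(x_0)}|D\omega|^2\dd x\ge\frac{m\sigma}{n-2}\,r^{n-2}
 =\int_{B_r}|Dh|^2\dd x .
\]
\end{proposition}

\begin{proof}
We may assume $B_r(x_0)=B$. Suppose first that $n\ge7$, and let $b(r)$ be the
mean of $\omega$ on $\partial B_r$. By the Poincar\'e inequality on spheres,
\[
 \int_B|D\omega|^2\dd x\ge
 \int_B\Bigl(|b'|^2+m\,\frac{1-|b|^2}{|x|^2}\Bigr)\dd x .
\]
Since $b(1)=0$ and $(n-2)^2/4\ge m$, Hardy's inequality gives the claim.
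From now on $n\in\{4,5,6\}$.

\emph{Step 1: an auxiliary function.} For $\beta\in[0,1]$ put $y=1-3\beta^2$
and
\[
 L(\beta)=\frac{m\beta^2+\frac32\beta(1-\beta^2)}{n-2},
 \qquad\text{so that}\qquad
 \frac{L'}2=\kappa y+\frac{m\beta}{n-2}.
\]
Define
\begin{align*}
 \Gamma&=m\beta^2-(n-2)L+\tfrac14L'^2(1-\beta^2)
 =(1-\beta^2)\bigl(\tfrac14L'^2-\tfrac32\beta\bigr),\\
 K&=\frac mnL'-2\beta=\frac{2m}n\kappa y+\frac{2\beta}{n(n-2)} .
\end{align*}
We claim that
\begin{equation}\label{eq:GammaK}
 \Gamma\le\kappa^2y,\quad K\ge4\kappa^2y,\quad K>0\quad\text{if }y\ge0;
 \qquad\quad \Gamma\le0\quad\text{if }y\le0 .
\end{equation}
Let $y\ge0$. Since $\kappa\le\frac38$ and $\frac m{n-2}\le\frac32$,
\[
 \tfrac14L'^2-\tfrac32\beta
 \le\kappa^2y^2+\beta\bigl(\tfrac98y+\tfrac94\beta-\tfrac32\bigr)
 =\kappa^2y^2-\tfrac38\beta(1-3\beta)^2\le\kappa^2y .
\]
The bounds on $K$ follow from $2m/n\ge\frac32\ge4\kappa$. For the last claim,
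note that for $n=4,5,6$ the function $L'/2$ equals
\[
 \tfrac38+\tfrac32\beta-\tfrac98\beta^2,\qquad
 \tfrac14+\tfrac43\beta-\tfrac34\beta^2,\qquad
 \tfrac3{16}+\tfrac54\beta-\tfrac9{16}\beta^2 .
\]
Each of these maps $[0,1]$ into $[0,\frac78]$. If $y\le0$, then
$\frac32\beta\ge\frac{\sqrt3}2>\frac{49}{64}$, and so $\Gamma\le0$.

\emph{Step 2: the spheres.} Fix a small $\delta>0$. By \eqref{eq:GammaK}
there is a continuous $\chi_1:[0,1]\to[0,1]$ that equals $1$ on
$[\delta,1/\sqrt3]$ and vanishes near $0$ and wherever $K<0$. Choose also a
continuous $\chi_2:[0,\infty)\to[0,\sqrt{15}/4]$ that vanishes on $[0,1/4]$
and equals $\sqrt{15}/4$ on $[1/\sqrt{15},\infty)$.

For $x\in\R^n$ and $r>0$, let $b$ and $M$ be the moments of the trace
$\theta\mapsto\omega(x+r\theta)$. They are continuous in $(x,r)$. Put
\[
 \beta=|b|,\qquad e=\frac b\beta,\qquad \mu=|M^{\mathsf T}e|,\qquad
 \chi=\chi_1(\beta)\chi_2(\mu),\qquad v=\chi\,\frac{M^{\mathsf T}e}{\mu},
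\]
with $v=0$ if $\beta=0$ or $\mu=0$. The field $v(x,r)$ is continuous and
$|v|\le\sqrt{15}/4<1$. Peano's theorem gives a $C^1$ solution of
\[
 \xi'(r)=v(\xi(r),r)\quad(0<r\le1),\qquad \xi(1)=0 .
\]
Extend $\xi$ by zero to $r>1$. The map $r\theta\mapsto\xi(r)+r\theta$ is the
identity plus a contraction, and it is the identity outside $B$. So it maps
$B$ onto itself and is bi-Lipschitz. Its Jacobian in $B$ is
$W=1+v\cdot\theta$. From now on all quantities are evaluated at
$(\xi(r),r)$.

Let $\varphi=\omega(\xi(r)+r\theta)$ and
$\eta=r\,D\omega(\xi(r)+r\theta)\,\theta$. Changing variables,
\begin{equation}\label{eq:sweep}
 \int_B|D\omega|^2\dd x=\sigma\int_0^1r^{n-3}\mathcal E(r)\dd r,\qquad
 \mathcal E=\av{W(|\nabla\varphi|^2+|\eta|^2)} .
\end{equation}
By the chain rule, $r\partial_r\varphi=W\eta+\nabla_{v^\top}\varphi$, where
$v^\top=v-(v\cdot\theta)\theta$ has divergence $-m\,v\cdot\theta$ on the
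sphere. Hence $b$ is locally absolutely continuous in $r$, and
\begin{equation}\label{eq:bprime}
 rb'=\av{W\eta}+\frac mnMv .
\end{equation}

\emph{Step 3: a differential inequality.} We claim that, for almost every $r$
with $\beta>\delta$,
\begin{equation}\label{eq:diffineq}
 \mathcal E+(n-2)L(\beta)+rL'(\beta)\beta'\ge m .
\end{equation}
Since $\eta\perp\varphi$, we have
$|\eta|^2+L'\eta\cdot e\ge-\frac14L'^2(1-(\varphi\cdot e)^2)$. Since $W$ is a
probability density and $e\cdot Mv=\chi\mu$,
\[
 \av{W(\varphi\cdot e)^2}\ge\av{W\varphi\cdot e}^2
 =(\beta+\chi\mu/n)^2\ge\beta^2 .
\]
Combine these two facts with \eqref{eq:bprime} and Lemma~\ref{lem:weighted}.
The left side of \eqref{eq:diffineq} is then at least
\[
 m-\Gamma+(1-\chi)Q+\chi\mu K .
\]
The last two terms are nonnegative, so \eqref{eq:GammaK} settles the case
$y\le0$. Let $y>0$, so that $\chi=\chi_2(\mu)$. If $\mu\ge1/\sqrt{15}$, then
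$4\chi\mu\ge1$ and $\chi\mu K\ge\kappa^2y\ge\Gamma$. If $\mu\le1/\sqrt{15}$,
then Lemma~\ref{lem:gap} gives
\[
 (1-\chi)Q+\chi\mu K\ge\bigl(1+\chi(4\mu-1)\bigr)\kappa^2y
 \ge\kappa^2y\ge\Gamma,
\]
because $\chi=0$ when $\mu\le1/4$. This proves \eqref{eq:diffineq}.

Finally let $L_\delta(r)=L(\max\{\beta,\delta\})\ge0$. Almost everywhere on
$\{\beta\le\delta\}$ we have $L_\delta'=0$, and Lemma~\ref{lem:weighted}
gives $\mathcal E\ge m-C\delta$ with $C=m+2\sqrt n$. Together with
\eqref{eq:diffineq}, this yields
\[
 r^{n-3}\mathcal E+(r^{n-2}L_\delta)'\ge(m-C\delta)\,r^{n-3}
 \qquad\text{for a.e. }r\in(0,1).
\]
Since $b=0$ at $r=1$, we have $L_\delta(1)=L(\delta)$. Integrate, use
\eqref{eq:sweep}, and let $\delta\to0$.
\end{proof}

\subsection{Convex functions of the energy density}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Up to a constant, $\psi$ is a positive superposition of the functions
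$J\mapsto(J-\lambda)_+$ with $\lambda\ge0$. So it suffices to prove
\begin{equation}\label{eq:hinge}
 \int_B(t^k-\lambda)_+\dd x\ge\int_B(|x|^{-k}-\lambda)_+\dd x .
\end{equation}
Lemma~\ref{lem:null} with $u=\omega$ and $G=1$ gives
$\int_Bt^k\ge\sigma/(n-k)=\int_B|x|^{-k}$. This implies \eqref{eq:hinge} for
$\lambda\le1$.

Let $\lambda=r^{-k}$ with $r<1$, and extend $\omega$ by $h$ to $\R^n$. Then
$t^k\le\lambda$ outside $B$, so for every bounded measurable $U\subset\R^n$
\begin{equation}\label{eq:set}
 \int_B(t^k-\lambda)_+\dd x\ge\int_Ut^k\dd x-\lambda|U| .
\end{equation}
The right side of \eqref{eq:hinge} equals $\int_{B_r}|x|^{-k}-\lambda|B_r|$.

Let $n\ge4$. The mean of $\omega$ on $\partial B_r(x)$ is continuous in $x$,
and its scalar product with $x$ is positive for large $|x|$. By Brouwer's
theorem it vanishes at some $x_0$. Take $U=B_r(x_0)$ in \eqref{eq:set} and
apply Proposition~\ref{prop:balanced}.

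Let $n\in\{2,3\}$, so that $k=m$. We use Bethuel's density theorem
\cite{Bethuel} in the following form (see \cite[Section~2]{Li}): every map in
$W^{1,m}(B;\Sph^m)$ with trace $x$ is a strong limit of sphere-valued maps
that equal $h$ near $\partial B$ and are smooth off a finite set. The left
side of \eqref{eq:hinge} is continuous in $W^{1,m}$, so we may assume that
$\omega$ is such a map.

Start with disjoint closed balls centered at the singular points, with small
total radius $\varepsilon<r$. The degrees of $\omega$ on their boundaries add
up to one. Pick a ball of nonzero degree and expand it concentrically. On
each sphere swept out, $t^m$ dominates the absolute value of the Jacobian of
$\omega$, so its integral is at least $\sigma$. Whenever two balls meet,
replace them by a ball that contains both and whose radius is the sum of
their radii. Repeat until the balls are disjoint, and then resume with a
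ball of nonzero degree. There are finitely many mergers. Stop when the total
radius is $r$. The union $U$ of the balls satisfies
\[
 |U|\le|B_r|,\qquad
 \int_Ut^m\dd x\ge\sigma(r-\varepsilon)
 =\int_{B_r}|x|^{-m}\dd x-\sigma\varepsilon .
\]
Insert this in \eqref{eq:set} and let $\varepsilon\to0$.
\end{proof}

\section{From the sphere-valued inequality to global minimality}
\label{sec:min}

\begin{proposition}\label{prop:calibration}
Let $1<p<n$, and let $k$ be an integer with $1\le k\le p$. There are a
positive nondecreasing $G\in C^1([a,\infty))$ and a convex nondecreasing
$\psi:[0,\infty)\to\R$ such that
\begin{equation}\label{eq:calibration}
 (s^2+m\rho^2t^2)^{p/2}\ge(n-k)G(\rho)t^k+G'(\rho)\,s\,t^{k-1}+\psi(t^k)
\end{equation}
for all $\rho\ge a$ and $s,t\ge0$. Equality holds on the curve
$(\rho,s,t)=(w(r),w'(r),1/r)$, $r>0$. If $p=k$, then $\psi=0$.
\end{proposition}

\begin{proof}
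Define $G$ by
\[
 G'(w(r))=p\,r^{k-1}S^{p-2}w'\quad(r\ge R),\qquad
 (n-k)G(a)=\frac pk\,\frac{2m-p}{2m-k}\,R^kS(R)^p .
\]
Since $p<n\le2m$, we have $G>0$. Moreover $G'(a)=0$, and on $(a,\infty)$ the
function $G$ is smooth with $G'>0$. Let
\[
 F=(s^2+m\rho^2t^2)^{p/2},\qquad N=(n-k)G(\rho)t^k+G'(\rho)st^{k-1},\qquad
 Z=F-N,
\]
and define $\psi(r^{-k})=Z(w(r),w'(r),1/r)$. On the curve, $Z_s=0$ by the
definition of $G'$. For $r>R$ we also have $Z_\rho=0$ there, because by
\eqref{eq:ode}
\[
 N_\rho=r^{-m}\bigl(r^{n-k}G'(w)\bigr)'=pm\,r^{-2}S^{p-2}w=F_\rho .
\]

\emph{The function $\psi$.} Write $J=r^{-k}$. For $r\le R$,
\[
 \psi(J)=m^{p/2}a^pJ^{p/k}-(n-k)G(a)J .
\]
For $r>R$, the homogeneity of $F$ and $N$ in $(s,t)$ gives
$kJ\psi'(J)=tZ_t+sZ_s=pF-kN$. In both ranges, therefore,
\[
 J\psi'(J)-\psi(J)=\frac{p-k}k\,S^p,
 \qquad\text{and hence}\qquad
 \frac{\mathrm d}{\mathrm dr}\psi'(r^{-k})=\frac{p-k}k\,r^k(S^p)'\le0 .
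\]
So $\psi$ is $C^2$ and convex on $(0,\infty)$. By the choice of $G(a)$,
\[
 \psi'(R^{-k})=\frac{p(p-k)}{k(2m-k)}R^kS(R)^p .
\]
By \eqref{eq:S}, this is at least the total decrease of $\psi'(r^{-k})$ over
$R<r<\infty$. Thus $\psi'\ge0$, and $\psi$ extends continuously to $0$. If
$p=k$, the same formulas give $\psi=0$.

\emph{The inequality.} By continuity we may assume $t>0$. Fix $t$ and let
$\Phi(\rho)=\min_{s\ge0}Z(\rho,s,t)$, a continuous function on $[a,\infty)$.
Let $\rho=w(r)$ with $r>R$. The function $Z$ is strictly convex in $s$. By
\eqref{eq:momentum}, its minimum is attained at $s=z\rho t$, where $z>0$
solves
\[
 (rt)^{p-k}\,z\,(m+z^2)^{p/2-1}=q\,(m+q^2)^{p/2-1}.
\]
Since $z(m+z^2)^{p/2-1}$ is strictly increasing, $q-z$ has the sign of
$(p-k)(rt-1)$. At the minimum, $F_\rho=m\rho t^2F_s/s=mG't^k/z$, so
\[
 \Phi'(\rho)=Z_\rho
 =t^k\Bigl(\frac{mG'(\rho)}z-(n-k)G'(\rho)-\rho G''(\rho)z\Bigr).
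\]
The bracket vanishes at $z=q$, because $Z_\rho=0$ on the curve. As
$m/q>n-k$, this shows that $G''(\rho)>0$. The bracket is therefore strictly
decreasing in $z$, and $\Phi'(w(r))$ has the sign of $(p-k)(rt-1)$. It
follows that $\Phi$ attains its minimum at $\rho=w(1/t)$; this includes the
case $1/t\le R$, where $w(1/t)=a$. The minimum value is $\psi(t^k)$.
\end{proof}

\begin{proposition}\label{prop:min}
Under the hypotheses of Theorem~\ref{thm:main}, $u_a$ minimizes $E$ over
$\cA_a$. With $k=\min\{2,m\}$, every minimizer satisfies
\begin{equation}\label{eq:equality}
 (D\omega)\omega=0,\qquad \tr_kD\omega=\binom mkt^k\qquad\text{a.e. in }B .
\end{equation}
\end{proposition}

\begin{proof}
It suffices to consider $u\in\cA_a$ with $\rho\le1$. Integrate
\eqref{eq:calibration} and apply Lemma~\ref{lem:null} and
Theorem~\ref{thm:convex}:
\[
 E(u)\ge\sigma G(1)+\int_B\psi(|x|^{-k})\dd x .
\]
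For $u_a$, equality holds in \eqref{eq:calibration}, and
$N=r^{-m}(r^{n-k}G(w))'$ has integral $\sigma G(1)$ over $B$. So the right
side equals $E(u_a)$. If $u$ is a minimizer, equality holds in
Lemma~\ref{lem:null}, which gives \eqref{eq:equality}.
\end{proof}

\section{Rigidity and uniqueness}\label{sec:rigid}

\subsection{Minimizers}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u$ be a minimizer, and put
\[
 \ell=|x|^2-(x\cdot\omega)^2\ge0 .
\]
Then $\ell\in W_0^{1,p}\cap L^\infty$. By \eqref{eq:equality},
$\omega\cdot D(x\cdot\omega)=1$ and $\omega\cdot D\ell=0$. Hence the map
$V=(1+\ell)\omega$ satisfies $(DV)\omega=0$. Computing in a basis with
$e_n=\omega$, we find $\tr_kDV=(1+\ell)^k\tr_kD\omega$. Both $V$ and $\omega$
have trace $x$, so \eqref{eq:null} and \eqref{eq:equality} give
\[
 \int_B\bigl((1+\ell)^k-1\bigr)t^k\dd x=0 .
\]
Thus $\ell\,D\omega=0$ a.e., and consequently
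\[
 0=\int_B\dv\bigl(\ell\,(x\cdot\omega)\,\omega\bigr)\dd x
 =\int_B\ell\,\bigl(1+(x\cdot\omega)\dv\omega\bigr)\dd x=\int_B\ell\dd x .
\]
So the Sobolev function $\omega\cdot h$ takes only the values $\pm1$. It is
therefore constant, and its trace is $1$. Hence $u=\rho h$.

Now $\frac12(u+u_a)=\frac12(\rho+w)h$ belongs to $\cA_a$. Since $u$ and $u_a$
are both minimizers, the strict convexity of $E$ gives $u=u_a$.
\end{proof}

\subsection{Stationary maps}

Let $u$ and $p$ be as in Theorem~\ref{thm:stationary}. Set
\[
 \alpha=w'(1)>0,\qquad
 \mathcal F=\int_{\partial B}|Du|^{p-2}\,\partial_\nu u\cdot x\dd\mathcal H^m .
\]
The following lemma says that the vortex has the least flux. It does not use
\eqref{eq:stress}.

\begin{lemma}\label{lem:flux}
We have $\mathcal F\ge\sigma\alpha(m+\alpha^2)^{p/2-1}$.
\end{lemma}

\begin{proof}
Let $\gamma$ be bounded, Lipschitz and piecewise $C^1$ on $[a,\infty)$, with
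$\gamma(a)=0$. The right side of \eqref{eq:EL} is integrable, so we may test
the equation with $\gamma(\rho)\omega$ times a radial cutoff. This test
function vanishes on $\{\rho=a\}$. Letting the cutoff tend to $1$ and using
the regularity of $u$ near $\partial B$, we obtain
\begin{equation}\label{eq:test}
 \int_B|Du|^{p-2}\bigl(\gamma'(\rho)s^2+m\rho\gamma(\rho)t^2\bigr)\dd x
 =\gamma(1)\mathcal F .
\end{equation}
The choice $\gamma=\min\{(\rho-1)_+,1\}$ shows that $\rho\le1$.

Define $\phi$ on $[a,1]$ by $\phi(w(r))=rw'(r)=qw$. It is increasing, with
$\phi(a)=0$ and $\phi(1)=\alpha$, and $\phi\phi'=w(\dot q+q^2)$ is continuous
on $[a,1]$. For $a<\rho\le1$ put
\[
 \Lambda(\rho,s,t)=(s^2+m\rho^2t^2)^{p/2-1}
 \bigl(\phi'(\rho)s^2+m\rho\,\phi(\rho)t^2\bigr).
\]
Take $\gamma=(\phi-\varepsilon)_+$ on $[a,1]$ in \eqref{eq:test} and let
$\varepsilon\to0$. By monotone convergence,
\begin{equation}\label{eq:Lambda}
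 \int_{\{\rho>a\}}\Lambda(\rho,s,t)\dd x=\alpha\mathcal F .
\end{equation}

Let $Y=\phi\,(\phi^2+m\rho^2)^{p/2-1}$ and $H=\phi Y$. Then
$H\in C^1([a,1])$, $H(a)=0$ and $H'\ge0$. Equation \eqref{eq:ode} reads
\[
 (n-p)Y+\phi Y'=m\rho\,(\phi^2+m\rho^2)^{p/2-1}.
\]
This gives $\Lambda(\rho,\phi,1)=(n-p)H+\phi H'$, and direct differentiation
gives $\Lambda_s(\rho,\phi,1)=H'$. The function $\Lambda$ is homogeneous of
degree $p$ in $(s,t)$. It is convex in $s\ge0$, being a product of
nonnegative nondecreasing convex functions. So it lies above its tangent at
$s=\phi t$:
\[
 \Lambda(\rho,s,t)\ge(n-p)H(\rho)t^p+H'(\rho)\,s\,t^{p-1}.
\]
The right side vanishes a.e. on $\{\rho=a\}$, where $H=0$ and $D\rho=0$.
Since $p$ is an integer, Lemma~\ref{lem:null} applies with $k=p$ and $G=H$.
With \eqref{eq:Lambda} it gives
$\alpha\mathcal F\ge\sigma H(1)=\sigma\alpha^2(m+\alpha^2)^{p/2-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stationary}]
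Let $j(z)=(m+|z|^2)^{p/2}$ for $z\in\R^n$. On $\partial B$ we have
$|Du|^p=j(\partial_\nu u)$. Testing \eqref{eq:stress} with $x$ times a radial
cutoff gives the Pohozaev identity
\[
 (n-p)E(u)=\int_{\partial B}
 \bigl(j(\partial_\nu u)-Dj(\partial_\nu u)\cdot\partial_\nu u\bigr)
 \dd\mathcal H^m .
\]
By convexity, $j(z)-Dj(z)\cdot z\le j(\alpha x)-\alpha\,Dj(z)\cdot x$. Hence,
by Lemma~\ref{lem:flux},
\begin{align*}
 (n-p)E(u)&\le\sigma(m+\alpha^2)^{p/2}-p\alpha\mathcal F\\
 &\le\sigma(m+\alpha^2)^{p/2}-p\sigma\alpha^2(m+\alpha^2)^{p/2-1}.
\end{align*}
The minimizer $u_a$ also satisfies \eqref{eq:stress}, and
$\partial_\nu u_a=\alpha x$. By its Pohozaev identity, the last expression
equals $(n-p)E(u_a)$. So $u$ is a minimizer, and $u=u_a$ by
Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AL} M.~Avellaneda and F.-H.~Lin, \emph{Null-Lagrangians and
minimizing $\int|\nabla u|^p$}, C. R. Acad. Sci. Paris S\'er. I
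\textbf{306} (1988), 355--358.

\bibitem{Bethuel} F.~Bethuel, \emph{The approximation problem for Sobolev
maps between two manifolds}, Acta Math. \textbf{167} (1991), 153--206.

\bibitem{Bourgoin} J.-C.~Bourgoin, \emph{The minimality of the map $x/|x|$
for weighted energy}, Calc. Var. Partial Differential Equations \textbf{25}
(2006), 469--489.

\bibitem{BCL} H.~Brezis, J.-M.~Coron and E.~H.~Lieb, \emph{Harmonic maps with
defects}, Comm. Math. Phys. \textbf{107} (1986), 649--705.

\bibitem{CLWY} H.-G.~Chen, Y.~Liu, J.~Wei and W.~Yang, \emph{On Brezis' open
problem 2.2}, arXiv:2608.15957.

\bibitem{CLWY2} H.-G.~Chen, Y.~Liu, J.~Wei and W.~Yang, \emph{On Brezis' open
problem 2.4}, arXiv:2610.34979.

\bibitem{CG} J.-M.~Coron and R.~Gulliver, \emph{Minimizing $p$-harmonic maps
into spheres}, J. Reine Angew. Math. \textbf{401} (1989), 82--100.

\bibitem{DLLM} B.~Deng, J.~Li, Y.~Liu and X.-N.~Ma, \emph{Global minimality
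and rigidity of the constraint map vortex}, arXiv:2608.24805.

\bibitem{FGKSsing} A.~Figalli, A.~Guerra, S.~Kim and H.~Shahgholian,
\emph{Constraint maps: singularities vs free boundaries}, arXiv:2407.21128.

\bibitem{FGKSreview} A.~Figalli, A.~Guerra, S.~Kim and H.~Shahgholian,
\emph{Constraint maps: insights and related themes}, La Matematica
\textbf{5} (2026), Article 26.

\bibitem{HLW} R.~Hardt, F.-H.~Lin and C.-Y.~Wang, \emph{The $p$-energy
minimality of $x/|x|$}, Comm. Anal. Geom. \textbf{6} (1998), 141--152.

\bibitem{IN} R.~Ignat and L.~Nguyen, \emph{Global minimality of the
degree-one Ginzburg--Landau vortex solution in the unit ball in dimensions
$n\ge2$}, arXiv:2609.35398.

\bibitem{IO} T.~Iwaniec and J.~Onninen, \emph{$n$-Harmonic mappings between
annuli: the art of integrating free Lagrangians}, Mem. Amer. Math. Soc.
\textbf{218} (2012), no.~1023.

\bibitem{JK} W.~J\"ager and H.~Kaul, \emph{Rotationally symmetric harmonic
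maps from a ball into a sphere and the regularity problem for weak solutions
of elliptic systems}, J. Reine Angew. Math. \textbf{343} (1983), 146--161.

\bibitem{Jerrard} R.~L.~Jerrard, \emph{Lower bounds for generalized
Ginzburg--Landau functionals}, SIAM J. Math. Anal. \textbf{30} (1999),
721--746.

\bibitem{Li} S.~Li, \emph{The hedgehog uniquely minimises every $p$-energy},
arXiv:2609.13979.

\bibitem{Lin} F.-H.~Lin, \emph{A remark on the map $x/|x|$}, C. R. Acad. Sci.
Paris S\'er. I \textbf{305} (1987), 529--531.

\bibitem{Poon} C.-C.~Poon, \emph{Some new harmonic maps from $B^3$ to $S^2$},
J. Differential Geom. \textbf{34} (1991), 165--168.

\bibitem{Sandier} E.~Sandier, \emph{Lower bounds for the energy of unit
vector fields and applications}, J. Funct. Anal. \textbf{152} (1998),
379--403.

\bibitem{Weinberger} H.~F.~Weinberger, \emph{An isoperimetric inequality for
the $N$-dimensional free membrane problem}, J. Rational Mech. Anal.
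\textbf{5} (1956), 633--636.

\end{thebibliography}
\end{document}
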